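# Exact phase boundaries and a sixth "spin order" in binary Rydberg-dressed Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the five spin orders found numerically in the binary Rydberg-dressed supersolid do not exhaust its mean-field phase diagram. At high density, near the point of equal couplings, a sixth phase lies between the coincidence and domain states. It is a density-modulated ferromagnet that is only partially polarized. We also obtain the boundary of the antiferromagnetic region in closed form in the high-density limit, and a miscibility criterion that holds at every density and in any trap. All results concern global minimizers of the Gross-Pitaevskii energy, and no lattice ansatz is made.

A condensate whose interaction has a negative Fourier component can modulate its own density and become a supersolid (SS) [1]. Such states have been observed in dipolar gases [2], and Rydberg dressing provides an isotropic soft-core interaction of the required kind [3]. For one component, the breaking of translation symmetry at high density is rigorously established, although periodicity of the Gross-Pitaevskii (GP) ground state is not [4].

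A second component adds a pseudospin to the crystal. Hsueh *et al.* [5] minimized the GP energy of a binary Rydberg-dressed Bose-Einstein condensate (BEC) numerically. They reported Néel (I), ladder (II), Peierls (III), coincidence (IV) and domain (V) states, with a tricritical point where the inter- and intra-species couplings are equal. Later numerical work has treated spin-orbit coupling [6], three dimensions with unequal ranges [7], and dipolar mixtures [8,9]. The closest rigorous result known to us is the miscibility theorem of Ref. [10]. It assumes $\hat V_{11},\hat V_{22}\ge0$ and $\hat V_{11}\hat V_{22}\ge\hat V_{12}^2$, which excludes the SS regime.

In this Letter the model of Ref. [5] is treated analytically within that regime. We locate the antiferromagnetic (AFM) region exactly in the high-density limit and establish an additional phase, labeled VI.

The two species move in a plane and have the same mass, population, intra-species coupling and blockade radius $r_c$. With lengths in units of $r_c$ and densities $\rho_i$ in units of the mean total density $\bar n$, the GP energy per particle is

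$$
E=\sum_{i=1,2}\Big[\kappa K[\rho_i]+\tfrac12\langle\rho_i(\gamma+W)\rho_i\rangle\Big]+\langle\rho_1(\eta\gamma+\zeta W)\rho_2\rangle .\tag{1}
$$

Here $K[\rho]=\langle|\nabla\sqrt\rho|^2\rangle$, and brackets denote the average over a square torus of side $L$. The symbol $W$ stands both for $1/(1+r^6)$ and for convolution with it. The parameters $\eta,\zeta\ge0$ are the inter- to intra-species ratios of the contact and long-range couplings. In the notation of Ref. [5], $\gamma=\gamma_{11}r_c^4/\alpha_{11}>0$ and $\kappa=r_c^2/(2\bar n\alpha_{11})$, so high density means small $\kappa$. A ground state minimizes (1) with $\kappa>0$ and $\langle\rho_1\rangle=\langle\rho_2\rangle=1/2$.

In terms of the charge $n=\rho_1+\rho_2$ and the spin $s=\rho_1-\rho_2$, the interaction energy has two useful forms,

$$
E_{\rm int}=\tfrac12\langle nJ_nn\rangle+\tfrac12\langle sJ_ss\rangle
=\tfrac12\langle n(\gamma+W)n\rangle+\langle\rho_1D\rho_2\rangle ,\tag{2}
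$$

where $J_{n,s}=\frac12[(1\pm\eta)\gamma+(1\pm\zeta)W]$ and $D=-2J_s$. With $\psi_i=\sqrt{\rho_i}$, the kinetic energy obeys the standard relation [11]

$$
T\equiv K[\rho_1]+K[\rho_2]-K[n]=\Big\langle\frac{|\psi_1\nabla\psi_2-\psi_2\nabla\psi_1|^2}{n}\Big\rangle\ge0 .\tag{3}
$$

Partial fractions give the Fourier transform of $W$ in terms of the Bessel function $K_0$,

$$
\hat W(k)=\frac{2\pi}{3}\sum_{j=-1}^{1}e^{2\pi ij/3}K_0\big(ke^{i\pi j/3}\big).\tag{4}
$$

We write $w=\hat W(0)=2\pi^2/3^{3/2}$ and $\gamma_c=-\min\hat W$. Replacing $K_0(z)$ by $\sqrt{\pi/2z}\,e^{-z}$, with relative error at most $1/(8|z|)$, gives $\hat W(4.8)<-0.16$ and $\gamma_c\approx0.17$. The SS regime is $\gamma<\gamma_c$. The parameters of Ref. [5] correspond to $\gamma=0.1$.

To distinguish phases without reference to a lattice, let $s_\pm=\max(\pm s,0)$ and define

$$
A=\langle s_+Ws_-\rangle,\qquad M=\langle\rho_1W\rho_2\rangle,\qquad Y=\langle|s|\,W(n-|s|)\rangle .\tag{5}
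$$

The quantity $A$ measures how often opposite spins lie within a blockade radius of each other. We call the ground states AFM if $\liminf_{L\to\infty}A>0$, as in patterns I–III. The coincidence state has $s\equiv0$, and the domain state has $M\to0$. Since $A\le M$ and $Y\le4M$, both $A$ and $Y$ vanish in these two states. They also vanish in any macroscopic patchwork of the two. Phase VI is defined by $A\to0$ and $\liminf Y>0$.

Our results are the following.

**(a) Coincidence.** Let $\eta\le\zeta\le1$, excluding the corners $(\zeta,\eta)=(0,0)$ and $(1,1)$. Then every ground state has $s\equiv0$, for every $\kappa$, on every torus and in every confining trap common to both species. The same holds if

$$
(1-\eta)\gamma>\max\{(1-\zeta)\gamma_c,\ (\zeta-1)w\}.\tag{6}
$$

**(b) Antiferromagnetism.** At each point of the region

$$
\zeta<1,\qquad 1-\eta<(1-\zeta)\min\{1,\gamma_c/\gamma\},\tag{7}
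$$

the ground states are AFM for all sufficiently small $\kappa$. Outside the closure of this region, $A\to0$ for every $\kappa$. Moreover, whenever $\kappa k^2+\gamma+\hat W(k)<0$ for some $k$, the ground states are AFM for $\zeta\gamma_c/\gamma<\eta\le1$.

**(c) Domains.** If $\zeta>1$ and $\eta\ge1$, then $M\to0$ for every $\kappa$. If $\zeta>1>\eta$, $\gamma\le1/3$ and

$$
(1+\eta)(\zeta-1)^2>3\gamma(1+\zeta)(1-\eta)^2,\tag{8}
$$

then $M\to0$ in the limit $L\to\infty$ followed by $\kappa\to0$.

**(d) The sixth phase.** For every $\gamma<\gamma_c$ there are numbers $0<\sigma_1<\sigma_2<1$ and $\varepsilon_0>0$ with the following property. At each point of the wedge

$$
0<\varepsilon\equiv\zeta-\eta<\varepsilon_0,\qquad \sigma_1\le\sigma\equiv\frac{\zeta-1}{\zeta-\eta}\le\sigma_2,\tag{9}
$$

the ground states belong to phase VI for all sufficiently small $\kappa$. Their density is modulated on the scale of $r_c$, and their bulk energy is strictly below that of all coincidence and domain states.

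Table I collects these statements. In the SS regime, condition (7) reduces to two straight lines that do not depend on $\gamma$.

*Table I. Established regions for $\gamma<\gamma_c$ and $\kappa\to0$.*

| Phase | Signature | Region |
|---|---|---|
| AFM (includes I–III) | $A>0$ | $\zeta<1$ and $\eta>\zeta$ |
| IV, coincidence | $s\equiv0$ | $\eta<\zeta\le1$, or (6) |
| VI, partially polarized | $A=0$, $Y>0$ | wedge (9) |
| V, domain | $M=0$ | $\zeta>1$, with $\eta\ge1$ or (8) |

We begin with (a). The difficulty is that $J_s$ has negative Fourier components, so a spin modulation can lower the exchange energy. For $\zeta\le1$, set $t=2\zeta/(1+\zeta)\in[0,1]$. Then

$$
J_s=(1-t)J_n-\beta,\qquad \beta=\gamma\,\frac{\eta-\zeta}{1+\zeta}.\tag{10}
$$

Let $F[\phi]=\kappa K[\phi]+\frac12\langle\phi J_n\phi\rangle$ be the energy of the coincident pair $\rho_1=\rho_2=\phi/2$. Using $2\rho_{1,2}=n\pm s$ and $K[2\rho]=2K[\rho]$, we obtain the identity

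$$
E=tF[n]+\frac{1-t}{2}\big(F[2\rho_1]+F[2\rho_2]\big)+t\kappa T-\frac\beta2\langle s^2\rangle .\tag{11}
$$

A trap adds a term linear in the density to both $E$ and $F$, and leaves (11) unchanged.

The three arguments of $F$ have the same normalization, and their weights sum to one. For $\eta\le\zeta$ it follows that $E\ge\min F$, a value attained by a coincident pair. If $\eta<\zeta$, equality forces $s\equiv0$. If $0<\eta=\zeta<1$, equality forces $T=0$ and requires each $2\rho_i$ to minimize $F$. Both densities are then strictly positive by the maximum principle. Equation (3) makes their ratio constant, and the normalization makes it one.

Under (6), $J_s$ is strictly positive as an operator because $-\gamma_c\le\hat W\le w$. The bound $E\ge F[n]+\frac12\langle sJ_ss\rangle$ then completes the proof of (a). This last step is the familiar single-mode argument, used for spinor condensates by Lin and Chern [12]. Identity (11) is what allows us to dispense with positivity.

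For the other statements we need the bulk limit. Let $e_\kappa$ be the infimum of $E$ over all $L$ and all pairs with $\langle n\rangle=1$, the separate populations being free. Let $e^{\rm IV}_\kappa$ and $e^{\rm V}_\kappa$ be the infima restricted to $\rho_1=\rho_2$ and to $\rho_2=0$. We allow $\kappa=0$ in these definitions. Smooth wavefunctions suffice in each infimum, so $e_\kappa\downarrow e_0$ as $\kappa\downarrow0$.

The balanced ground-state energy tends to $e_\kappa$ as $L\to\infty$. It is at least $e_\kappa$ by definition. Conversely, fill half of a large torus with any smooth periodic pair, cut off over a unit distance at the edges. Fill the other half with a copy in which the species are exchanged, and normalize. The populations are now equal, and the error in $E$ tends to zero because $W$ is integrable.

Equations (2) and (3) give, for every pair,

$$
E\ge e_\kappa^{\rm IV}+\tfrac12\langle sJ_ss\rangle,\qquad E\ge e_\kappa^{\rm V}+\langle\rho_1D\rho_2\rangle .\tag{12}
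$$

For $\zeta>1$ and $\eta\ge1$, the second bound yields $(\zeta-1)M\le E-e_\kappa\to0$. This is the first part of (c).

Next replace $(\rho_1,\rho_2)$ by their pointwise maximum and minimum. This preserves $n$ and the kinetic energy and turns $s$ into $|s|$. The new energy is

$$
E'=E-(\zeta-1)A\ \ge\ e_\kappa .\tag{13}
$$

Hence $A\to0$ whenever $\zeta>1$. Together with (a), this excludes AFM order outside the closure of (7).

The existence of the AFM phase and of phase VI rests on two properties of the one-component problem

$$
\mu_L(g)=\min_{n\ge0,\ \langle n\rangle=1}\langle n(g+W)n\rangle,\qquad \mu(g)=\inf_L\mu_L(g).\tag{14}
$$

The minimum exists for $g>0$ because $W$ is a compact operator. In these terms,

$$
e_0^{\rm V}=\tfrac12\mu(\gamma),\qquad e_0^{\rm IV}=\frac{1+\zeta}{4}\,\mu(g_n),\qquad g_n=\gamma\,\frac{1+\eta}{1+\zeta}.\tag{15}
$$

The function $\mu$ is concave, being an infimum of linear functions with slopes $\langle n^2\rangle$. Along any minimizing sequence, the limit points of $\langle n^2\rangle$ therefore lie between the one-sided derivatives of $\mu$.

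Let $g<\gamma_c$. Let $k_0$ minimize $\hat W$, and let $k_1>0$ be its first zero. Every normalized density, with Fourier coefficients $n_{\bf k}$, satisfies

$$
\langle n(g+W)n\rangle\ge g+w-(\gamma_c-g)\sum_{|{\bf k}|\ge k_1}|n_{\bf k}|^2 .\tag{16}
$$

The density $1+\cos k_0x$ gives the value $g+w-(\gamma_c-g)/2$. We may thus approach $\mu(g)$ through tori on which $\mu_L(g)$ does not exceed this value, and we use only such tori below. For their minimizers the sum in (16) is at least $1/2$. This gives the first property,

$$
\langle|\nabla n|^2\rangle\ge k_1^2/2 .\tag{17}
$$

The Euler-Lagrange condition is $(g+W)n\ge\mu_L$, with equality where $n>0$. Equivalently, $n=f_+$ with $f=(\mu_L-Wn)/g$, so that $n\le\mu_L/g$. Since the derivatives of $W$ are integrable, $|\nabla f|$ and $|\Delta f|$ are bounded by a constant $C$. Here and below, constants are independent of $L$ and locally uniform in $g$.

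For a level $b$ and a thickness $h>0$, put $\chi=\min\{(f-b)_+,h\}$. Integration by parts gives the second property,

$$
\big\langle|\nabla f|^2\,\mathbf 1_{\{b<f<b+h\}}\big\rangle=-\langle\chi\Delta f\rangle\le Ch .\tag{18}
$$

Thus the density has a gradient of definite size, and that gradient cannot concentrate near any single level. No further information about the crystal will be needed.

We can now prove (b). For $\zeta<1$ and $\eta\le1$, the first bound in (12) gives

$$
E\ge e^{\rm IV}_\kappa+\frac{1-\zeta}{4}\langle sWs\rangle\ge e^{\rm IV}_\kappa-\frac{1-\zeta}{2}A .\tag{19}
$$

The ground states are therefore AFM whenever $e_\kappa<e_\kappa^{\rm IV}$. For small $\kappa$ it suffices to show that $e_0<e_0^{\rm IV}$. Assume (7), so that $\beta>0$.

If $g_n\ge\gamma_c$, the uniform density minimizes (14) at $g=g_n$. The state $n=1$, $s=\cos k_0x$ has energy $e_0^{\rm IV}+[(1-\eta)\gamma-(1-\zeta)\gamma_c]/8$, which is below $e_0^{\rm IV}$ by (7). This is the usual spin-roton instability [8].

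If $g_n<\gamma_c$, take a minimizer $n$ of (14) at $g=g_n$. By (17), one coordinate derivative satisfies $\langle(\partial n)^2\rangle\ge k_1^2/4$. Differentiating the Euler-Lagrange equation gives $J_n\partial n=0$ on the open set $\{n>0\}$.

For small $a>0$, let $s$ be $a\,\partial n$ truncated to the interval $[-n,n]$. This splits each droplet into a dimer while keeping both densities nonnegative. The remainder $z=a\,\partial n-s$ obeys $|z|\le a|\nabla f|$ and vanishes unless $0<f<Ca$. Equation (18) therefore gives $\langle z^2\rangle\le Ca^3$.

Both $\partial n$ and $z$ vanish almost everywhere outside $\{n>0\}$, so $\langle sJ_ns\rangle=\langle zJ_nz\rangle\le Ca^3$. Also $\langle s^2\rangle\ge\frac12a^2\langle(\partial n)^2\rangle-\langle z^2\rangle$. By (10),

$$
\langle sJ_ss\rangle\le Ca^3-\beta k_1^2a^2/8 .\tag{20}
$$

For small $a$ the right side is negative and independent of $L$. Letting $\mu_L\to\mu$ proves $e_0<e_0^{\rm IV}$.

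For $\eta>1$, take any smooth pair and replace it by $(\chi_jn,(1-\chi_j)n)$, where the $\chi_j$ are indicator functions converging weakly to $\rho_1/n$. The contact energy becomes $\gamma\langle n^2\rangle/2$, and the long-range energy converges to that of the original pair. Hence

$$
e_0(\zeta,\eta)\le e_0(\zeta,1)<e_0^{\rm IV}(\zeta,1).
$$

Since $E$ increases with $\eta$, Eq. (19) at $\eta=1$ again gives $\liminf A>0$ for small $\kappa$.

For the last assertion of (b), note that its hypotheses imply $\gamma<\gamma_c$ and $\zeta<1$. Suppose that $e_\kappa=e_\kappa^{\rm IV}$, and take densities with $F[\phi]\to e_\kappa$. Displace one species of the pair $(\phi/2,\phi/2)$ rigidly. Averaged over all displacements, the energy is

$$
F[\phi]-\tfrac14\sum_{{\bf k}\ne0}\big[\eta\gamma+\zeta\hat W(k)\big]|\phi_{\bf k}|^2\le F[\phi]-\tfrac14(\eta\gamma-\zeta\gamma_c)\langle(\phi-1)^2\rangle .\tag{21}
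$$

It follows that $\langle(\phi-1)^2\rangle\to0$, and so $e_\kappa\ge F[1]$. But the pair $\rho_1=(1+h\cos kx)/2$, $\rho_2=1/2$ has energy $F[1]+h^2[\kappa k^2+\gamma+\hat W(k)]/16+O(h^4)$, which is lower for small $h$. This contradiction completes (b).

We turn to (d). Its mechanism is that, for $\zeta>1>\eta$, a minority atom pays long-range energy but saves contact energy. The saving is greatest at the droplet centers, so the minority species can enter a polarized crystal there before full mixing becomes favorable.

Write $\mu=\mu(\gamma)$, and let $q\ge1$ be the left derivative of $\mu(g)$ at $\gamma$. By concavity we can choose minimizers $n$ of (14), with couplings $g\uparrow\gamma$, such that $\mu_L(g)\to\mu$ and $\langle n^2\rangle\to q$.

We first show that these densities rise substantially above $q$. By (18), the sets $\{0<n<h\}$ and $\{|n-q|<h\}$ contribute at most $3Ch$ to (17). Fix $h<1$ with $3Ch\le k_1^2/4$. Since $|\nabla n|\le C$, the set where $n\ge h$ and $|n-q|\ge h$ covers an area fraction bounded away from zero. Thus $\langle n|n-q|\rangle$ is bounded away from zero, whereas $\langle n(n-q)\rangle\to0$. There is consequently a $d>0$ such that eventually $\langle n(n-q)_+\rangle\ge2d$.

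For $q\le b\le q+d$, put $u=(n-b)_+$. Then $\langle nu\rangle\ge d$, and the Cauchy-Schwarz inequality gives

$$
\liminf\,\langle u^2\rangle\ge d^2/q .\tag{22}
$$

The bound $\langle nu\rangle\ge d$ also gives $\max n\ge b+d$, and hence $b+d\le\mu/\gamma$. We set $\sigma=\gamma b/\mu$, which ranges between

$$
\sigma_1=\gamma q/\mu\qquad\text{and}\qquad\sigma_2=\gamma(q+d)/\mu<1 .\tag{23}
$$

In the variables (9), $D=\varepsilon[\sigma(\gamma+W)-\gamma]$. The Euler-Lagrange equation gives $Dn=\varepsilon\gamma(b-n)+o(1)$ uniformly on $\{n>0\}$. Since $u\ge0$, we also have $\langle uDu\rangle\ge-\varepsilon\gamma\langle u^2\rangle$. For the trial state $\rho_2=u/2$, $\rho_1=n-u/2$, it follows that

$$
\langle\rho_1D\rho_2\rangle=\tfrac12\langle uDn\rangle-\tfrac14\langle uDu\rangle\le-\frac{\varepsilon\gamma}{4}\langle u^2\rangle+o(1).
$$

We insert this in (2), and separately expand (15) using $g_n=\gamma-\gamma\varepsilon/(2+\sigma\varepsilon)$. The results are

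$$
e_0\le e_0^{\rm V}-\frac{\varepsilon\gamma d^2}{4q},\qquad e_0^{\rm IV}=e_0^{\rm V}+\frac{\varepsilon\gamma}{4}(b-q)+o(\varepsilon),\tag{24}
$$

uniformly in $b$. Because $b\ge q$, we conclude that for $\varepsilon<\varepsilon_0$ and then for small $\kappa$,

$$
e_\kappa<e_*\equiv\min\{e_0^{\rm IV},e_0^{\rm V}\}\le\min\{e_\kappa^{\rm IV},e_\kappa^{\rm V}\}.\tag{25}
$$

It remains to identify the order of the true ground states. We already know that $A\to0$, since $\zeta>1$. Split $n$ into the polarized part $p=|s|$ and the mixed part $m=n-|s|$. Dropping nonnegative terms from $E'$ in (13) gives

$$
E\ge\tfrac12\langle p(\gamma+W)p\rangle+\tfrac12\langle mJ_nm\rangle .\tag{26}
$$

We localize this bound by the standard corridor construction [13]. Let $\phi\ge0$ be supported in a square of side $R$, and repeat it with period $R+\sqrt R$. By Young's inequality, its interaction with the other copies is at most $\int_{r>\sqrt R}W\cdot\int\phi^2$. Moreover, $g\int\phi^2\le\int\phi(g+W)\phi$. Definition (14) therefore implies

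$$
\int\phi(g+W)\phi\ge(1-\delta_R)\,\frac{\mu(g)}{R^2}\Big(\int\phi\Big)^2,
$$

where $\delta_R\to0$ as $R\to\infty$.

Divide the torus into equal squares of side $R\in[R_0,2R_0]$, and let $\bar p$ and $\bar m$ be the averages over each square. Discarding the repulsion between different squares in (26), and using $\langle(\bar p+\bar m)^2\rangle\ge1$, we find

$$
E\ge(1-\delta_R)\,e_*\langle\bar p^2+\bar m^2\rangle\ge(1-\delta_R)\,e_*\big(1-2\langle\bar p\,\bar m\rangle\big).\tag{27}
$$

For a large fixed $R_0$, Eq. (25) keeps $\langle\bar p\,\bar m\rangle$ away from zero as $L\to\infty$. Since $Y\ge R^2\,W(\sqrt2R)\,\langle\bar p\,\bar m\rangle$, we obtain $\liminf Y>0$.

Finally, $\gamma\langle\rho_1\rho_2\rangle\le E$, so (2) and (25) give $\langle n(\gamma+W)n\rangle\le\mu+C\varepsilon$ for large $L$. By (16), the Fourier weight of $n$ at $|{\bf k}|\ge k_1$ is then at least $1/2-C\varepsilon$. This is positive once $\varepsilon_0$ is small enough, so the density is modulated and (d) is proved.

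The remaining part of (c) limits the extent of phase VI. Let $\zeta>1>\eta$, and minimize $E$ at $\kappa=0$ on a torus with free populations. A minimizer exists because the contact form is positive definite and $W$ is compact. The Euler-Lagrange conditions say that $J_nn+J_ss$ and $J_nn-J_ss$ are at least a common constant, with equality where $\rho_1>0$ and $\rho_2>0$ respectively. Put $v=Wn$ and $g=g_n\le1/3$. Then $gn+v\ge\lambda$ for some $\lambda$. Where both species are present, equality holds and $Ds=0$.

With $y=r^6$, the tangent bound $y^{2/3}\le(y+4)/3$ and the inequality $y^2-10y+61>0$ give

$$
\frac{\Delta W}{W}=\frac{36\,y^{2/3}(y-1)}{(1+y)^2}\le13 .
$$

Hence $\Delta v\le13v$. By comparison with the radial solution, the mean of $v$ on a circle of radius $r\le1/2$ is at most $I_0(\sqrt{13}\,r)\le1+4r^2$ times its central value.

At a point where both species are present, write $\xi=gn/v>0$, so that $\lambda=(1+\xi)v$. In the convolution $gv=W(gn)$, keep only the disk $4r^2<\min\{\xi,1\}$ and use $gn\ge\lambda-v$ there. Since $W\ge64/65$ on this disk,

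$$
g\ge\int_{\rm disk}W(r)\,(\xi-4r^2)\,d^2r\ge\frac{64}{65}\,\frac\pi8\,\min\{\xi,1\}^2>\tfrac13\min\{\xi,1\}^2 .\tag{28}
$$

Thus $\xi^2<3g$. Condition (8) then gives $Dn=v[\zeta-1-(1-\eta)\gamma\xi/g]\ge0$ at that point.

The function $\rho_1D\rho_2+\rho_2D\rho_1=\frac12(nDn-sDs)$ is therefore nonnegative where both species are present. Elsewhere it equals $(\zeta-1)(\rho_1W\rho_2+\rho_2W\rho_1)\ge0$. By (12), $e_0=e_0^{\rm V}$. The same conclusion holds at a slightly smaller value $\zeta'$, because (8) is strict. Every state therefore obeys $E\ge e_0^{\rm V}+(\zeta-\zeta')M$. Since $e_\kappa\downarrow e_0^{\rm V}$, this proves (c).

Identity (11) also fixes the nature of the transition on the diagonal. Let $0<\zeta<1$, and let $\mu(g)$ be differentiable at $\gamma<\gamma_c$, which excludes at most countably many values. Take $L\to\infty$, $\kappa\to0$ and $\eta\downarrow\zeta$, in that order. The ground-state energy tends to $e_0^{\rm IV}(\zeta,\zeta)$, and evaluating the same states at $\kappa=0$, $\eta=\zeta$ can only lower it. By (11), $n$, $n+s$ and $n-s$ are all minimizing sequences for $\mu(\gamma)$. Their mean squares all tend to $\mu'(\gamma)$, so $\langle s^2\rangle\to0$. The spin order thus sets in continuously.

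These results agree with the five examples displayed in Ref. [5], where $\gamma=0.1$ and $\eta=0.75$. The values $\zeta=0.03125$, $0.25$ and $0.5$ lie in (7), $\zeta=0.875$ is covered by (a), and $\zeta=1.25$ satisfies (8). They also revise the picture given there in three ways:

- A positive exchange coupling $1-\zeta$ does not by itself produce staggered order. Equation (11) remains valid at $\gamma=0$, where it forces coincidence for all $0<\zeta<1$. Patterns I–III require the contact repulsion.
- For $\eta<1$, domains do not appear when $1-\zeta$ changes sign. Coincidence persists at least up to $\zeta=1+(1-\eta)\gamma/w$.
- As $\kappa\to0$, at least four phases (AFM, IV, VI and V) meet at the point $(1,1)$ that was identified as tricritical.

Several questions remain open. We have not proved periodicity or located the boundaries among I, II and III. Between the regions (6) and (8), the phase is determined only in the wedge (9), whose size we have not evaluated. Statements (b)–(d) concern the bulk system, and the thresholds for small $\kappa$ are not explicit except in the last part of (b).

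In summary, the AFM region of the binary Rydberg-dressed SS is bounded at high density by the lines $\eta=\zeta$ and $\zeta=1$. Below the diagonal the two species coincide at every density and in any trap. Near the symmetric point, a partially polarized, density-modulated ferromagnet has lower energy than both the coincidence and the domain states, and forms a sixth phase of the model.

---

[1] E. P. Gross, Phys. Rev. **106**, 161 (1957); A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[2] L. Tanzi *et al.*, Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher *et al.*, Phys. Rev. X **9**, 011051 (2019); L. Chomaz *et al.*, Phys. Rev. X **9**, 021012 (2019).

[3] N. Henkel, R. Nath, and T. Pohl, Phys. Rev. Lett. **104**, 195302 (2010).

[4] M. Lewin and P. T. Nam, arXiv:2310.03495; see also A. Aftalion, X. Blanc, and R. L. Jerrard, Nonlinearity **22**, 1589 (2009).

[5] C.-H. Hsueh, Y.-C. Tsai, K.-S. Wu, M.-S. Chang, and W. C. Wu, arXiv:1305.5456; Phys. Rev. A **88**, 043646 (2013). Phase names, parameters and interpretations are quoted from the arXiv version.

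[6] W. Han *et al.*, "Chiral supersolid in spin-orbit-coupled Bose gases with soft-core long-range interactions," arXiv:1701.01869.

[7] "The solid-state physics of Rydberg-dressed bosonic mixtures," arXiv:2507.16277.

[8] R. M. Wilson, C. Ticknor, J. L. Bohn, and E. Timmermans, Phys. Rev. A **86**, 033606 (2012).

[9] T. Bland *et al.*, arXiv:2203.11119; S. Li, U. N. Le, and H. Saito, Phys. Rev. A **105**, L061302 (2022).

[10] A. Michelangeli, P. T. Nam, and A. Olgiati, arXiv:1803.05413.

[11] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, Providence, 2001), Theorem 7.8.

[12] L. Lin and I-L. Chern, arXiv:1102.0832.

[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).
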